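# Coulomb Blockade and Charge Quantization in a Disordered Ring at Arbitrary Interaction Strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spinless electrons on a ring with an arbitrary impurity potential and a convex repulsion $V(r)$ of any strength, such as the Coulomb law. We prove that the free energies obey $F_{N+1}+F_{N-1}-2F_N\ge V(L/2)$ at every temperature, even when the three terms are taken at different magnetic fluxes. No step of the Coulomb staircase can therefore be missing, and the step positions are ordered like the bands of Hill's equation. For a clean ring, the Luttinger-liquid formula for the step widths is exact at every particle number, with a parameter $\alpha_N\le 1$. For Coulomb forces $\alpha_N\to0$ in long rings. The main inequality extends to impenetrable electrons with spin.

## I. Introduction

A small conducting ring in weak contact with an electron reservoir responds to two external controls:

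i. a gate voltage $V_g$, which changes its charge in steps;

ii. a magnetic flux $\Phi$, which drives a persistent current whose sign depends on the parity of that charge.

Krive, Sandström, Shekhter and Jonson [1] treated both effects in the Luttinger liquid (LL) model [2,3]. For spinless electrons they found that the widths of the paramagnetic (even $N$) and diamagnetic (odd $N$) steps have the ratio

$$
\frac{\Delta V_g^{(p)}}{\Delta V_g^{(d)}}=\frac{\alpha^{-2}-1+4|f|}{\alpha^{-2}+1-4|f|},\qquad f=\frac{\Phi}{\Phi_0},\quad |f|\le\tfrac12 , \tag{1}
$$

where $\alpha$ is the LL parameter. At zero flux the charge is thus quantized in units of $e$ for $\alpha<1$, and of $2e$ for $\alpha>1$. The theory was later extended to transport and spin-orbit coupling [4]. It assumes a clean ring, a linear spectrum and low energies, and it takes $\alpha$ as an input.

Less is known for microscopic models. Leggett [5] and Waintal *et al.* [6] located the extrema of the energy as a function of flux for any disorder and interaction, but only at fixed $N$. A staircase with no missing steps requires the energy to be convex in $N$. This was long conjectured for Coulomb systems [7] and is now known to fail in general [8,9]. It holds for *classical* electrons on a line [8]. A quantum ring poses a further difficulty. At zero flux the states of even $N$ are frustrated by the exchange sign, while their two neighbors are not. This is the origin of the term $-1$ in Eq. (1), and the repulsion has to overcome it.

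We show that a convex repulsion always does. Let $L$ be the circumference, and let the interaction $V(r)$ be a non-increasing convex function of the distance $r\le L/2$ along the ring. Put $V_*=V(L/2)$. Our main result is that, for any impurity potential, any temperature $T\ge0$, any $N\ge1$ and any three fluxes,

$$
F_{N+1}(\Phi_1)+F_{N-1}(\Phi_2)-2F_N(\Phi_3)\ \ge\ V_* . \tag{2}
$$

Each charge state therefore has a window of gate voltage, of width at least $V_*/e$, in which it is the most probable one *at every flux*. At $T=0$ we add an excitation gap to the right-hand side. The resulting bound is saturated by free electrons in every potential, and it fails for arbitrarily weak attraction.

For a clean ring we then prove that Eq. (1) holds exactly at $T=0$ for every $N$, with a microscopically defined parameter $\alpha_N\le1$. For Coulomb forces we prove that $\alpha_N\to0$ as $N\to\infty$ at any fixed density. Finally, we extend Eq. (2) to spin-1/2 electrons that cannot pass each other. As in Ref. [1], the reservoir only fixes the temperature and the chemical potential.

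The derivation combines several older ideas. The use of convexity to compare particle arrangements goes back to Hubbard and to Pokrovsky and Uimin [10]. Superposing two height functions and following their level lines is familiar from random surfaces [11] and, for free particles, from inequalities between minors [12]. Section III gives an estimate of Lee–Yang type [13]. That estimate and the flux monotonicity it implies serve here as tools, and no priority is claimed for them. The new step is the comparison of different particle numbers in Sec. IV.

## II. The model

The Hamiltonian is

$$
H=\sum_{i=1}^N\left[\frac{1}{2m_0}\Big(p_i-\frac{2\pi\hbar f}{L}\Big)^2+u(x_i)\right]+\sum_{i<j}V(r_{ij}), \tag{3}
$$

with $u$ any continuous function. Every decreasing convex function of the chord $\varrho(r)=(L/\pi)\sin(\pi r/L)$ is an allowed interaction. This includes the Coulomb, Yukawa and gate-screened Coulomb laws. It excludes the kernel $(r^2+\lambda^2)^{-1/2}$ of Ref. [1], which is concave near $r=0$.

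We put $\beta=1/T$ and $F_N=-T\ln{\rm Tr}_N e^{-\beta H}$. The ring holds $N$ electrons with probability $P_N\propto e^{-\beta(F_N-\mu N)}$, where $\mu={\rm const}+eV_g$.

We work on a lattice of $M\ge4$ sites, $M$ even, with arbitrary hopping amplitudes $t_j>0$ and site energies $u_j$, and take $1\le N\le M-1$. The results carry over to Eq. (3) by two standard limits.

- For bounded $V$, the finite-difference eigenvalues converge as $M\to\infty$, and do so in each momentum sector if $u=0$. The partition functions converge too, since the lattice kinetic energy of a plane wave is at least $4/\pi^2$ times its continuum value.
- An unbounded $V$ is replaced by its tangent below $r=\epsilon$. This preserves convexity, and the eigenvalues converge monotonically as $\epsilon\to0$.

The constant $V_*$ adds $V_*N(N-1)/2$ to $F_N$, which accounts for the right-hand side of Eq. (2). In the derivations of Secs. II–IV we therefore set $V_*=0$.

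We describe a configuration by integer heights $h_j$ on the bonds,

$$
n_j=h_j-h_{j-1}\in\{0,1\},\qquad h_{j+M}=h_j+N .
$$

The heights $h$ and $h+1$ give the same occupation numbers $n_j$. Convexity means that $V(r)=\sum_{\ell=2}^{M/2}c_\ell\max(\ell-r,0)$ with $c_\ell\ge0$, where $r$ is in lattice units. Now $\max(\ell-r,0)$ is the number of arcs of $\ell$ sites that contain two given sites at distance $r$. Hence the potential energy is

$$
U=\sum_{j=1}^M u'_j\,(h_j-h_{j-1})+\frac12\sum_{\ell}c_\ell\sum_{j=1}^M(h_{j+\ell}-h_j)^2 , \tag{4}
$$

where $u_j'-u_j$ is a constant independent of $N$.

A hop across bond $j$ changes $h_j$ by $\pm1$. Let $X_j^\pm$ replace the argument $h_j$ of a wave function by $h_j\pm1$, giving zero if the move is forbidden. Then $H=-\sum_jt_j(X_j^++X_j^-)+U$. The flux and the exchange sign enter only through the boundary condition

$$
\psi(h+1)=e^{i\theta}\psi(h),\qquad \theta=2\pi f+\pi(N-1).
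$$

We denote the partition function by $Z_N(\theta)$ and the lowest level by $E_N(\theta)$. Both are even and $2\pi$-periodic in $\theta$.

With $\delta=\beta/n$, the Trotter formula reads

$$
e^{-\beta H}=\lim_{n\to\infty}\Big[e^{-\delta U}\prod_j(1+\delta t_jX_j^+)(1+\delta t_jX_j^-)\Big]^n . \tag{5}
$$

We represent the product by a graph. Start from a bottom row of vertices, one for each bond, with neighbors joined by edges. Each factor $1+\delta t_jX_j^\pm$ covers the current vertex of bond $j$ by a new one. The new vertex is joined to the old one and to the current vertices of bonds $j\pm1$. This adds two triangles. The result is a triangulated cylinder with a bottom row and a top row. We also regard it as a periodic strip.

A *history* assigns integer heights to the vertices, increasing by $N$ from one period to the next. It is *admissible* if its increment along each suitably oriented edge is 0 or 1. By Eqs. (4) and (5), its weight is

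$$
W(h)=\exp\Big\{-\sum_{(u,v)}\big[J_{uv}(h_u-h_v)^2+I_{uv}(h_u-h_v)\big]\Big\},\qquad J_{uv}\ge0 . \tag{6}
$$

The sum runs over pairs of vertices modulo the period, and the real coefficients $J,I$ do not depend on $N$. Inadmissible histories have $W=0$. For two rows $g,g'$ we put

$$
K_\theta(g,g')=\sum_k e^{ik\theta}\sum_{h:\ g\to g'+k}W(h).
$$

As $n\to\infty$ this tends to the matrix element $\rho_\theta(g,g')$ of $e^{-\beta H}$.

## III. Flux dependence and persistent current

We first need to control the phase of sums of this kind. Consider a finite set of vertices, of which a nonempty subset $B$ is pinned at integer heights $q_b$. Each of the $k$ remaining, free vertices $w$ has a parent $w^*$, and following parents always leads to $B$. We impose $h_w-h_{w^*}-m_w\in\{0,1\}$ with given integers $m_w$, and define

$$
S_q(\lambda)=\sum_h\exp\Big[-\sum_{u,v}J_{uv}(h_u-h_v)^2+\sum_u\lambda_uh_u\Big],\qquad J_{uv}\ge0 . \tag{7}
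$$

The fields $\lambda_u$ are complex, and $\eta={\rm Im}\,\lambda$. Let $Q$ be the set of $\eta$ for which, on the free vertices, the positive entries sum to less than $\pi$ and the negative entries to more than $-\pi$. We call $\eta$ *positive* if all $\eta_u\ge0$ and $|\eta|=\sum_u\eta_u<\pi$. The following statements hold for all real parts of the fields.

(a) $S_q\ne0$ for $\eta\in Q$.

(b) For positive $\eta$, the phase $\gamma$ of $S_q$, continued from $\gamma=0$ at $\eta=0$, is non-decreasing in every $q_b$.

(c) For positive $\eta$, $|S_q(\lambda)|\ge\cos^k(|\eta|/2)\,S_q({\rm Re}\,\lambda)$.

Note also that raising all $q_b$ by one raises $\gamma$ by exactly $|\eta|$. We use induction on $k$. For $k=0$ the sum has one term and the statements are evident.

*Proof of (c).* Choose a free vertex with a pinned parent. Pinning it at its lower and upper allowed values splits the sum as $S=S'+S''$. By (b) for $k-1$ and the remark above, $\gamma'\le\gamma''\le\gamma'+|\eta|$. Hence $|S|\ge\cos(|\eta|/2)(|S'|+|S''|)$, and (c) follows from (c) for $k-1$.

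*Proof of (a).* Merge $B$ into one vertex $o$ of height zero. This changes only the $m_w$, the real fields and a nonzero prefactor. Put $\lambda_o=-\sum_w\lambda_w$. Every term now depends only on height differences, so any other vertex $y$ of the tree may be pinned instead of $o$.

Suppose that $\eta_x=t$ and $\eta_y=-t$ with $0\le t<\pi$, and that all other entries vanish. Pinning $y$, we obtain from (c) a lower bound on $|S(\lambda)|/S({\rm Re}\,\lambda)$ that is uniform in ${\rm Re}\,\lambda$. Since the sum is finite, a small change of $\eta$ changes this ratio by a uniformly small amount. So $S$ has no zeros when $\eta$ lies in a connected open neighborhood $\Omega$ of all these segments.

Bochner's tube theorem [14] states that a function holomorphic for ${\rm Im}\,\lambda\in\Omega$, with $\Omega$ open and connected, extends holomorphically to ${\rm Im}\,\lambda$ in the convex hull of $\Omega$. Applied to $1/S$, it shows that $S\neq0$ on that hull. The hull contains $Q$, because a neutral charge distribution is a sum of dipoles whose total strength equals its positive charge.

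*Proof of (b).* Add $\sigma$ to the field at a free vertex $w$. Then $S={\rm const}\times e^{m\sigma}\prod_j(e^\sigma-\xi_j)$ with $\xi_j\neq0$. By (a) there are no zeros for $-\pi<{\rm Im}\,\sigma\le0$, so ${\rm Im}\,\xi_j\ge0$. Therefore

$$
\frac{\partial\gamma}{\partial\,{\rm Re}\,\lambda_w}=\sum_j\frac{{\rm Im}\,\xi_j}{|1-\xi_j|^2}\ge0 . \tag{8}
$$

Raising $q_b$ by one has three effects.

1. It multiplies $S$ by a constant of phase $\eta_b\ge0$.
2. It increases the real fields on free vertices, since $J\ge0$. By Eq. (8) this does not lower $\gamma$.
3. For each child $w$ of $b$, it moves the allowed values from $\{r,r+1\}$ to $\{r+1,r+2\}$.

We perform the last change one child at a time. With the old values, send ${\rm Re}\,\lambda_w$ to $+\infty$. With the new values, bring it back from $-\infty$. By Eq. (8), $\gamma$ does not decrease on either leg. In both limits it tends to the phase of the same sum, with $w$ pinned at $r+1$, which is nonzero by (a) for $k-1$. This completes the induction.

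Now consider a sum over histories at fixed $N$, with fields $\lambda$, whose pinned set contains the bottom row. We allow additional constraints $z=0$ or $z\in\{0,1\}$, where $z=h_u-h_v-m$. Keep the edge constraints on a forest that connects each free vertex to the pinned set. Replace all other constraints by factors $e^{-\kappa z^2}$ or $e^{-\kappa z(z-1)}$. Up to a positive constant the sum then has the form (7), and the original sum is recovered as $\kappa\to\infty$. Statement (b) gives

$$
{\rm Im}\,\big[\overline{S_q}\,S_{q'}\big]\ge0\qquad\text{if } q\le q'\le q+1,\quad \eta\ge0,\quad|\eta|\le\pi, \tag{9}
$$

where $|\eta|=\pi$ is included by continuity. By Hurwitz's theorem, (a) also survives the limit, provided that the sum contains at least one history.

As a first application, pin the bottom row at $g$, restrict the top row to $g+k$ with $k$ free, and put a field on one top vertex. By (a), $K_\theta(g,g)$ is a Laurent polynomial in $e^{i\theta}$ whose zeros are all negative. Its modulus therefore does not increase on $0\le\theta\le\pi$. The same holds for the positive numbers $\rho_\theta(g,g)$ and for their sum, so that

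$$
Z_N(\pi)\le Z_N(\theta)\le Z_N(0). \tag{10}
$$

For $0<f<1/2$ the persistent current is thus diamagnetic for odd $N$ and paramagnetic for even $N$, in agreement with Refs. [3,5,6].

## IV. Charge quantization and Coulomb blockade

We use the discrete Prékopa–Leindler inequality [15]. If four non-negative functions on $\mathbb Z^d$ satisfy

$$
\varphi_1(x)\varphi_2(y)\le\varphi_3\Big(\Big\lfloor\frac{x+y}2\Big\rfloor\Big)\,\varphi_4\Big(\Big\lceil\frac{x+y}2\Big\rceil\Big) \tag{11}
$$

for all $x,y$, with rounding taken componentwise, then $\sum\varphi_1\sum\varphi_2\le\sum\varphi_3\sum\varphi_4$.

Let $h$ and $\tilde h$ be histories with $N+1$ and $N-1$ particles. Their rounded midpoints $h_-=\lfloor(h+\tilde h)/2\rfloor$ and $h_+=\lceil(h+\tilde h)/2\rceil$ are histories with $N$ particles. For any two vertices, the height differences in $h_-$ and $h_+$ have the same sum as those in $h$ and $\tilde h$, and they differ from each other by at most one. So admissibility and the linear terms in Eq. (6) are preserved, while the quadratic terms do not increase:

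$$
W(h)W(\tilde h)\le W(h_-)W(h_+). \tag{12}
$$

Fix rows $a$ and $b$ with $N+1$ and $N-1$ particles, and put $p=\lfloor(a+b)/2\rfloor$, $p'=\lceil(a+b)/2\rceil$. The difference $a-b$ grows by two per period in steps of at most one. Hence $p'-p$ takes both values 0 and 1, and $p,p'$ are different configurations. We shall prove that

$$
\rho_0^{(N+1)}(a,a)\,\rho_0^{(N-1)}(b,b)\ \le\ \rho^{(N)}_\pi(p,p)\,\rho^{(N)}_\pi(p',p')-\rho^{(N)}_\pi(p,p')^2 . \tag{13}
$$

It is convenient to introduce the increasing chain of rows $g_{2k}=p+k$, $g_{2k+1}=p'+k$. They satisfy $g_l+g_{l+1}=a+b+l$.

*Strands.* For a pair of admissible histories, put $s=h+h'$ and $d=h'-h$. Call an edge *odd* if $s$ has opposite parities at its ends. Then $d$ changes by $\pm1$ along odd edges and does not change along the others. Each triangle has zero or two odd edges. Joining these across triangles gives disjoint lines, or *strands*, which are closed or end on the bottom or top row.

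The strands depend on $s$ only. All edges crossed by one strand of the strip carry the same two values of $d$. We call $s$ *crossing* if some strand joins the bottom to the top.

*The left-hand side.* We have $K_0(a,a)K_0(b,b)=\sum_sA(s)$. Here $A(s)$ is the total weight of pairs with sum $s$, in which $h$ runs from $a$ to some $a+k$ and $h'$ from $b$ to some $b+k'$.

In such a pair $d$ changes by $-2$ per period. So only finitely many edges of the strip carry the values $\{0,1\}$, and an odd number of them lie in the bottom row. One of the corresponding strands must end at the top. Thus $A(s)>0$ only for crossing $s$.

Moreover, $s$ determines both $k$ and $k'$. Its top row fixes $l=k+k'$. A crossing strand carries the known values of $d$ from the bottom to the top, which fixes $k'-k$.

Let $B(s)$ be the total weight of pairs of $N$-particle histories with sum $s$, running from $(p,p')$ to $(g_l,g_{l+1})$. Put $G(h)=W(h)W(s-h)$. We apply Eq. (12) to $(h,\tilde h)$ and to $(s-\tilde h,s-h)$, whose midpoints are $s-h_+$ and $s-h_-$. This gives

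$$
G(h)G(\tilde h)\le G(h_-)G(h_+).
$$

Use the heights in one period as coordinates. Let $\varphi_1,\dots,\varphi_4$ be $G$ restricted to histories running, respectively,

$$
a\to a+k,\qquad b\to b+k',\qquad p\to g_l,\qquad p'\to g_{l+1}.
$$

These functions satisfy Eq. (11). The map $h\to s-h$ shows that the first two both sum to $A(s)$ and the last two to $B(s)$. Therefore $A(s)\le B(s)$, and

$$
K_0(a,a)K_0(b,b)\le\sum_{s\ {\rm crossing}}B(s). \tag{14}
$$

*The right-hand side.* Define $Y(g)=K_\pi(g,p)+iK_\pi(g,p')$. This is the sum over histories from $g$ to any row $g_l$, with weight $i^lW$. Then

$$
\begin{aligned}
K_\pi(p,p)K_\pi(p',p')-K_\pi(p,p')K_\pi(p',p)&={\rm Im}\big[\overline{Y(p)}\,Y(p')\big]\\
&=\sum_{h:\,p\to g_l}\ \sum_{h':\,p'\to g_{l'}}W(h)W(h')\sin\frac{\pi(l'-l)}2 .
\end{aligned} \tag{15}
$$

Now $d\in\{0,1\}$ on the bottom row, so every strand that starts there carries the values $\{0,1\}$. If $s$ is crossing, $g_{l'}-g_l$ must take both of these values, which forces $l'=l+1$. The crossing pairs thus contribute exactly the right-hand side of Eq. (14).

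The remaining terms have both signs, and we sum them in groups. Let $C$ consist of the bottom row and the ends of all edges crossed by strands that touch the bottom. Let $q$ and $q'$ be the restrictions of $h$ and $h'$ to $C$. Since $d\in\{0,1\}$ on $C$, we have $q\le q'\le q+1$.

Following these strands triangle by triangle requires only the heights on $C$. Hence every pair that agrees with $(q,q')$ on $C$ has the same set $C$, and is crossing or not according to $(C,q,q')$ alone. The pairs in Eq. (15) therefore fall into disjoint classes labeled by $(C,q,q')$. Within a class the two histories are summed independently. The class contributes ${\rm Im}[\overline{S_q}S_{q'}]$, where $S_q$ is the sum of $i^lW$ with the heights on $C$ pinned at $q$.

This sum is of the type covered by Eq. (9). Choose top vertices $x$ and $y$ with $p'_x-p_x=1$ and $p'_y-p_y=0$. A top row $g$ belongs to the chain exactly when

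- $g-p$ is constant on each of the two sets $\{p'-p=1\}$ and $\{p'-p=0\}$, and
- $(g-p)_x-(g-p)_y\in\{0,1\}$.

In that case $l=(g-p)_x+(g-p)_y$. Up to a constant phase, which cancels, the factor $i^l$ is thus a field $i\pi/2$ at each of $x$ and $y$. By Eq. (9), every class contributes a non-negative amount.

Dropping the non-crossing classes, we see that Eq. (15) is at least $K_0(a,a)K_0(b,b)$. In the limit $n\to\infty$ the kernel $\rho_\pi$ is real and symmetric, and Eq. (13) follows.

*The staircase.* Drop the last term of Eq. (13) and fix $a_0=b_0=0$. What remains is the hypothesis (11) for the diagonal matrix elements, as functions of the other $M-1$ heights. Hence

$$
Z_{N+1}(0)\,Z_{N-1}(0)\le Z_N(\pi)^2 . \tag{16}
$$

Together with Eq. (10), this proves the main result (2). The case $T=0$ follows by taking the limit.

From now on we restore $V_*$. The states $N-1$ and $N$ are equally probable at $\mu=\mu_N(f)\equiv F_N-F_{N-1}$. By Sec. III, $\mu_N$ is non-decreasing on $0\le f\le\frac12$ for odd $N$ and non-increasing for even $N$. Equation (2) then gives, at every temperature,

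$$
\mu_1(0)\le\mu_1(\tfrac12)\le\mu_2(\tfrac12)\le\mu_2(0)\le\mu_3(0)\le\mu_3(\tfrac12)\le\cdots , \tag{17}
$$

with a margin of at least $V_*$ in every link between different $N$. For free electrons at $T=0$, this is the classical ordering of the periodic and antiperiodic eigenvalues of Hill's equation.

The gap between the $N$th and $(N+1)$th bands in Eq. (17) is the flux-independent window mentioned in the Introduction. At its center Eq. (2) yields $P_{N\pm k}/P_N\le e^{-V_*k^2/2T}$. The mean charge there satisfies

$$
|\overline N-N|\le\sum_{k\ge1}k\,e^{-V_*k^2/2T}
$$

for all fluxes and all impurity potentials. At $T=0$ and $0<f<1/2$, the states with diamagnetic and paramagnetic currents alternate as $V_g$ is increased.

The last term of Eq. (13) improves the bound at $T=0$. Let $\Gamma_N$ be the difference between the two lowest $N$-particle levels at $\theta=\pi$, counted with multiplicity. A $2\times2$ principal minor of $\rho_\pi$ is at most the product of its two largest eigenvalues. Choose $a$ and $b$ to maximize the left-hand side of Eq. (13) and let $\beta\to\infty$. This gives

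$$
E_{N+1}(0)+E_{N-1}(0)-2E_N(\pi)\ \ge\ V_*+\Gamma_N . \tag{18}
$$

For free electrons in any potential, both sides equal the spacing of the $N$th and $(N+1)$th one-particle levels. The bound is therefore sharp.

The sign of the interaction is essential. In a clean ring $\Gamma_N=0$ for free electrons. To first order in a bounded $V$, the left-hand side of Eq. (18) is $(2/L)\int_0^{L/2}V(r)[1-\cos(2\pi Nr/L)]\,dr$. It is negative for any weak attraction, and the even step then disappears at zero flux, as predicted in Ref. [1].

## V. Step positions in a ring without impurities

Let $u=0$ and $T=0$, and put $v_F=\pi\hbar N/m_0L$ and $\Delta_N=2\pi\hbar v_F/L$. By Galilean invariance, boosting the $\theta=0$ ground state gives an eigenstate of energy $E_N(0)+\Delta_N(\theta/2\pi)^2$ [16]. It remains to show that no state of another momentum lies below it for $|\theta|<\pi$.

On the lattice, the boost is multiplication by $\chi(g)=\exp(i\theta M^{-1}\sum_{j=1}^Mg_j)$. Fix $0\le\theta<\pi$ and a bottom row $g'$. Consider

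$$
R(\zeta)=\sum_gK_\theta(g',g)\,\chi(g)\,e^{\sum_j\zeta_jn_j(g)},
$$

where the sum has one term for each set of occupation numbers. This is a sum over histories with fields on the top row. By (a), it has no zeros for $\sum_j|{\rm Im}\,\zeta_j|<\pi-\theta$.

Consider all exponential sums with these exponents that have no zeros in this domain and have a coefficient vector of unit length. By Hurwitz's theorem they form a compact set. Hence $|R(0)|\ge c\max_g|K_\theta(g',g)|$, where $c>0$ does not depend on $n$, $\beta$ or $g'$.

Letting $n\to\infty$, we obtain $\|e^{-\beta H}\chi\|\ge c'\|e^{-\beta H}\|$ for all $\beta$, with a constant $c'>0$. So $\chi$ overlaps the ground-state space. Since $\chi$ is an eigenfunction of translations, some ground state equals $\chi$ times a translation-invariant function. In the continuum limit, Galilean invariance then gives

$$
E_N(\theta)=E_N(0)+\Delta_N\Big(\frac{\theta}{2\pi}\Big)^2,\qquad|\theta|\le\pi . \tag{19}
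$$

We define the correlation parameter of the finite ring by

$$
E_{N+1}(0)+E_{N-1}(0)-2E_N(0)=\frac{\Delta_N}{2\alpha_N^2}, \tag{20}
$$

which gives $\alpha_N=\alpha$ in the LL model. Since $\Delta_{N+1}+\Delta_{N-1}=2\Delta_N$, the width of the $N$th step is exactly

$$
e\Delta V_g=\frac{\Delta_N}{2}\Big[\alpha_N^{-2}-(-1)^N(1-4|f|)\Big],\qquad|f|\le\tfrac12 . \tag{21}
$$

These are the expressions in the numerator and denominator of Eq. (1), now valid for every $N$ and with band curvature included. The flux dependence of a single step determines both $\Delta_N$ and $\alpha_N$. Finally, Eq. (18) gives

$$
\alpha_N^{-2}\ \ge\ 1+\frac{2V_*}{\Delta_N}. \tag{22}
$$

For convex interactions, the identification of repulsion with $\alpha\le1$ thus holds at every coupling and size.

## VI. Influence of long-range Coulomb forces

For $V=e^2/\varrho$, Eq. (22) reads $\alpha_N^{-2}\ge1+e^2/\hbar v_F$. The LL theory predicts that $\alpha^{-2}$ grows like $\ln L$ [1,17]. We prove that it diverges, although only at a slower rate:

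$$
\alpha_N^{-2}\ \ge\ \frac{e^2}{3\pi\hbar v_F}\ln\ln N-C . \tag{23}
$$

Here the spacing $a_0=L/N$ is fixed and $N$ is large. The positive constants $C$ and $c$ depend only on the density, $e$ and $m_0$.

Put $\Lambda=(\ln N)^{1/6}$ and $b=L/\Lambda$, and split $V=V_s+V_l$ with $V_l=e^2(\varrho^2+b^2)^{-1/2}$. Write $V_s=\phi(\varrho)$. Then $\phi'<0$, and direct differentiation gives $\phi''\ge|\phi'|/\varrho$. For $0<r<L$ it follows that

$$
V_s''(r)=\phi''\cos^2\frac{\pi r}{L}+\frac{|\phi'|}{\varrho}\sin^2\frac{\pi r}{L}\ \ge\ \frac{|\phi'|}{\varrho}\ \ge\ \frac{e^2b^2}{r^3(r^2+b^2)} . \tag{24}
$$

In particular, $V_s$ is an allowed interaction.

The Fourier coefficients $v_n$ of $V_l$ are non-negative, because $V_l$ is a power series in $\cos(2\pi r/L)$ with positive coefficients. Direct integration gives $v_0\ge(2e^2/L)\ln\Lambda$. Shifting $2\pi r/L$ by $\pm i\pi/\Lambda$ gives $v_n\le C(\Lambda/L)e^{-\pi|n|/\Lambda}$.

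Let $\hat n_n=\sum_je^{2\pi inx_j/L}$. The energy due to $V_l$ is

$$
\tfrac12v_0N^2-\tfrac12NV_l(0)+\sum_{n\ge1}v_n|\hat n_n|^2 .
$$

For $N\pm1$ particles we drop the last sum. For $N$ particles we use the $\theta=0$ ground state of the interaction $V_s$ as a trial state, and denote averages in it by $\langle\cdot\rangle$. Applying Eq. (22) to $V_s$, we obtain

$$
\frac{\Delta_N}{2\alpha_N^2}\ \ge\ v_0-2\sum_{n\ge1}v_n\langle|\hat n_n|^2\rangle . \tag{25}
$$

It suffices to show that the sum is $O(1/L)$. We use two results of Brascamp and Lieb [18].

1. The Dirichlet ground state of a convex potential on a convex domain is log-concave.
2. In a probability measure $e^{-\mathcal S}dx$ on a convex domain, with $\mathcal S''>0$, the variance of $\mathcal F$ is at most the mean of $\nabla\mathcal F\cdot(\mathcal S'')^{-1}\nabla\mathcal F$.

We also use that the absolute moments of a log-concave variable satisfy $\langle|X|^p\rangle\le C_p\langle|X|\rangle^p$ [19]. A similar bound on mean inverse force constants was used by Pei [20] for classical Riesz gases.

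After removal of the center of mass, the trial state is the Dirichlet ground state on the simplex $x_1<\dots<x_N<x_1+L$. It is log-concave and invariant under cyclic relabeling, so $\langle x_{i+j}-x_i\rangle=ja_0$. By Eq. (24) and the moment bound,

$$
\kappa_j\equiv\big\langle 1/V_s''(x_{i+j}-x_i)\big\rangle^{-1}\ge c/j^3\qquad\text{for } ja_0\le b .
$$

Take $\mathcal F=\sum_i\nu_ix_i$ with real $\nu_i$ and $\sum_i\nu_i=0$. Apply the variance bound to $\int\mathcal F\,d\tau$ in the time-sliced path integral, and drop the convex kinetic term from $\mathcal S''$. The static susceptibility of $\mathcal F$ is then at most $\langle\nu\cdot\mathcal H^{-1}\nu\rangle$, where $\mathcal H$ is the Hessian of the potential energy.

For any antisymmetric $\omega_{ij}$ with $\sum_j\omega_{ij}=\nu_i$, the Schwarz inequality gives $\nu\cdot\mathcal H^{-1}\nu\le\sum_{i<j}\omega_{ij}^2/V_s''(x_j-x_i)$. We average this with $\omega$ fixed and then minimize over $\omega$. The susceptibility is thus at most that of a harmonic ring with spring constants $\kappa_j$. Its dynamical matrix has eigenvalues

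$$
\mathcal L_k=\sum_{j=1}^{N-1}\kappa_j(1-\cos kj),\qquad k=2\pi n/N,\quad 0<|k|\le\pi .
$$

The term $j=1$ gives $\mathcal L_k\ge ck^2$. The terms $j\le\sqrt N$ give $\mathcal L_k\ge ck^2\ln N$ for $|n|\le N^{1/4}$.

Let $y_j=x_j-ja_0$, measured from its average over $j$, and let $\hat y_k=N^{-1/2}\sum_je^{ikj}y_j$. In the spectral representation, the Schwarz inequality bounds the variance by the geometric mean of the $f$-sum and half the susceptibility. Hence

$$
\langle|\hat y_k|^2\rangle\le\frac{\hbar}{2\sqrt{m_0\mathcal L_k}} .
$$

Summing over $k$ gives $\langle y_j^2\rangle\le C\ln N$, and therefore $\langle y_j^4\rangle\le C\ln^2N$. For $1\le n\le N^{1/4}$, Taylor's formula gives

$$
|\hat n_n|\le\frac{2\pi n}{L}\sqrt N\,|\hat y_k|+\frac{2\pi^2n^2}{L^2}\sum_jy_j^2,\qquad\text{so that}\quad\langle|\hat n_n|^2\rangle\le\frac{Cn}{\sqrt{\ln N}} .
$$

For larger $n$ we use $|\hat n_n|\le N$ and the exponential decay of $v_n$. The sum in Eq. (25) is then at most $C\Lambda^3/(L\sqrt{\ln N})=C/L$, which proves Eq. (23).

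By Eq. (21), the flux-dependent part of each step width becomes negligible in a long Coulomb ring at any density. The staircase approaches that of a stiff Wigner crystal. We have not obtained the expected rate $\ln N$.

## VII. Rings of spin-1/2 electrons

Consider electrons with spin whose wave function vanishes when any two of them meet. On the lattice this means infinite on-site repulsion. In a strictly one-dimensional ring it is enforced by the Coulomb law itself, since $1/r$ is not integrable.

Such electrons keep their order, and charge and spin factorize [21]. The only effect of the motion on the spins is a cyclic shift of the spin sequence when an electron crosses the origin. This shift has eigenvalues $e^{2\pi ik/N}$ and commutes with a uniform Zeeman term of splitting $E_Z$. Therefore

$$
Z_N^{\rm spin}=\sum_{k=0}^{N-1}w_k\,Z_N\Big(\theta+\frac{2\pi k}{N}\Big),\qquad w_k\ge0,\quad\sum_kw_k=z^N ,
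$$

where $z=2\cosh(\beta E_Z/2)$. By Eq. (10),

$$
z^NZ_N(\pi)\le Z_N^{\rm spin}\le z^NZ_N(0).
$$

The powers of $z$ cancel in Eq. (16). So Eq. (2) and the bound on $|\overline N-N|$ hold unchanged, at any temperature and Zeeman field. The freedom to choose different fluxes in Eq. (2) is essential here, because each spin state shifts the flux by its own amount.

This establishes quantization in units of $e$ in the limit of strong repulsion considered in Ref. [1], now with arbitrary disorder. The argument does not cover electrons with a finite exchange amplitude.

## References

1. I. V. Krive, P. Sandström, R. I. Shekhter, and M. Jonson, arXiv:cond-mat/9509162 (1995).
2. F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).
3. D. Loss, Phys. Rev. Lett. **69**, 343 (1992).
4. J. M. Kinaret, M. Jonson, R. I. Shekhter, and S. Eggert, arXiv:cond-mat/9706008; M. Pletyukhov, V. Gritsev, and N. Pauget, arXiv:cond-mat/0603211.
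5. A. J. Leggett, in *Granular Nanoelectronics* (Plenum, New York, 1991), p. 297.
6. X. Waintal, G. Fleury, K. Kazymyrenko, M. Houzet, P. Schmitteckert, and D. Weinmann, arXiv:0804.1689 (2008).
7. J. P. Perdew, R. G. Parr, M. Levy, and J. L. Balduz, Phys. Rev. Lett. **49**, 1691 (1982); E. H. Lieb, Int. J. Quantum Chem. **24**, 243 (1983).
8. S. Di Marino, M. Lewin, and L. Nenna, J. Phys. Chem. A **128**, 10697 (2024).
9. M. Martínez González and P. W. Ayers, J. Phys. Chem. Lett. **17**, 2524 (2026); T. Gould, A. C. Burgess, D. D. O'Regan, and L. Kronik, arXiv:2612.19320.
10. J. Hubbard, Phys. Rev. B **17**, 494 (1978); V. L. Pokrovsky and G. V. Uimin, J. Phys. C **11**, 3535 (1978).
11. S. Sheffield, *Random Surfaces*, Astérisque **304** (2005).
12. B. Rhoades and M. Skandera, Ann. Comb. **9**, 451 (2005); T. Lam, A. Postnikov, and P. Pylyavskyy, Am. J. Math. **129**, 1611 (2007).
13. T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952); O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972).
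14. L. Hörmander, *An Introduction to Complex Analysis in Several Variables*, Theorem 2.5.10.
15. D. Halikias, B. Klartag, and B. A. Slomka, arXiv:1911.04392, Theorem 1.2; the one-dimensional case is due to B. Klartag and J. Lehec, Studia Math. **247**, 85 (2019).
16. A. Müller-Groeling, H. A. Weidenmüller, and C. H. Lewenkopf, Europhys. Lett. **22**, 193 (1993).
17. H. J. Schulz, Phys. Rev. Lett. **71**, 1864 (1993).
18. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
19. C. Borell, Ark. Mat. **12**, 239 (1974).
20. Y. R. Pei, arXiv:2609.28503.
21. M. Ogata and H. Shiba, Phys. Rev. B **41**, 2326 (1990); F. V. Kusmartsev, J. Phys.: Condens. Matter **3**, 3199 (1991).
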